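\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{alon}{Alon's theorem}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\WW}{\mathcal{W}}

\title{A short proof of Alon's theorem on connectivity codes,\\ with constant expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon proved that a $d$-regular graph with edge expansion at least $c\log d$ has $2^d$ spanning subgraphs whose pairwise symmetric differences are connected. We give a short, self-contained counting proof. It needs only edge expansion at least $20$, so it also removes the factor $\log d$. The same proof applies to irregular graphs of minimum degree $d$.
\end{abstract}

\section{Introduction}

Throughout, $H=(V,E)$ is a simple graph on $n\ge2$ vertices. A \emph{connectivity code} for $H$ is a family of spanning subgraphs in which the symmetric difference of any two distinct members is a connected spanning subgraph. Let $m(H)$ be the largest size of such a family. For $W\subseteq V$, let $\partial W$ be the set of edges with exactly one end in $W$. Call $W$ \emph{connected} if it induces a connected subgraph of $H$.

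\paragraph{Previous results.}
Two members of a code cannot agree on all the edges at a vertex. Hence $m(H)\le 2^d$ if $H$ has a vertex of degree $d$. Equality was proved for complete graphs by Alon, Gujgiczer, K\"orner, Milojevi\'c and Simonyi \cite{AGKMS}, and for the torus $C_3\times C_3$ by Bai, Gao, Ma and Wu \cite{BGMW}. Alon \cite[Theorem 1.1]{Alon} proved it for expanders.

\begin{alon}
There is an absolute constant $c$ such that the following holds for all $d\ge2$.\footnote{The restriction $d\ge2$ is implicit in \cite{Alon}. For $d=1$ the hypothesis is empty and $H$ may be disconnected.} If $H$ is $d$-regular and $|\partial W|\ge c|W|\log_2 d$ for every connected $W$ with $|W|\le n/2$, then $m(H)=2^d$.
\end{alon}

More recently, Tian \cite{Tian} constructed infinitely many $d$-regular graphs with $m(H)=2^d$ for every $d\ge4$. That argument concerns $K_{d,d}$ and its cyclic lifts, and does not treat general expanders. To my knowledge, the original proof is the only previous proof of Alon's theorem, and its hypothesis has not been weakened.

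\paragraph{What is new.}
We give a simpler proof, of a stronger statement.

\begin{theorem}\label{main}
If $H$ is $d$-regular and $|\partial W|\ge 20|W|$ for every connected $W$ with $|W|\le n/2$, then $m(H)=2^d$, and this is attained by a linear code.
\end{theorem}

Since $\log_2d\ge1$, this contains Alon's theorem with $c=20$.

Like Alon, we label the edges by vectors of $\FF_2^d$ so that the labels on every cut span the space. The difficulty is that the $d$ labels at each vertex must form a basis, which independent random labels fail to do with constant probability. Alon therefore sets aside about $3\log_2d$ edges at each vertex, using Petersen's $2$-factor theorem, and labels the other edges at random. He applies the asymmetric Lov\'asz Local Lemma to two families of bad events, using a bound on the number of connected sets and separate estimates for small and large sets. He then labels the reserved edges greedily.

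Our idea is to \emph{count only labellings that already have a basis at every vertex}. This restriction changes the natural estimate for a cut $\partial W$ by a factor of at most $4^{|W|}$, because the constraints at the vertices outside $W$ cancel (Lemma~\ref{cut}). No edges need to be reserved, and there is one kind of bad event and no case distinction. One short induction finishes the proof, and no outside theorem is used.

\paragraph{Borrowed ideas.}
The passage from labels to codes and the greedy labelling are from \cite{Alon}. Lemma~\ref{perc} is Kesten's percolation argument \cite{Kesten}, as used in \cite[Lemma 2.1]{CP}. The induction is a counting form of the argument behind the Local Lemma \cite{EL}, in the style of Rosenfeld \cite{Ros} and Wanless and Wood \cite{WW}. All of these steps are proved below.

\section{Proof of Theorem \ref{main}}

Call a labelling $x\colon E\to\FF_2^d$ \emph{proper} if the $d$ labels at each vertex form a basis. Proper labellings exist. Indeed, label the edges one at a time. The label of $uv$ only has to avoid the span of the earlier labels at $u$ and the span of the earlier labels at $v$, and two proper subspaces never cover a vector space.

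Say that a set of edges \emph{spans} if its labels span $\FF_2^d$. For a vertex set $W$ we always write $w=|W|$ and $k=|\partial W|$.

\begin{lemma}\label{cut}
Let $W\subseteq V$. Among the proper labellings with any given labels outside $\partial W$, at most a fraction $2^{d+2w-k}$ are such that $\partial W$ does not span.
\end{lemma}

\begin{proof}
Write $\mu(S)=|S|/2^d$ for $S\subseteq\FF_2^d$. Since codimension is subadditive, any two subspaces satisfy
\begin{equation}\label{sub}
\mu(S\cap T)\ge\mu(S)\mu(T).
\end{equation}
We may assume that the given labels have a proper completion. Generate all proper completions by labelling the edges of $\partial W$ in a fixed order. When we reach $e=uv$, with $u\in W$, the allowed labels are exactly those outside $A\cup B$, where $A$ and $B$ are the spans of the labels already present at $u$ and at $v$. Put $\alpha_e=\mu(A)$ and $\beta_e=\mu(B)$. These numbers do not depend on our earlier choices: $\alpha_e=2^{-j}$, where $j\ge1$ is the number of edges at $u$ that are still unlabelled, and similarly for $\beta_e$.

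Fix a linear hyperplane $Z$. By \eqref{sub}, the number of allowed labels for $e$ is
\[
2^d-|A\cup B|\ \ge\ 2^d(1-\alpha_e)(1-\beta_e),
\]
while the number of allowed labels in $Z$ is at most
\[
|Z\setminus B|\ \le\ 2^{d-1}(1-\beta_e).
\]
Multiply each of these bounds over $e\in\partial W$ and divide. The factors $1-\beta_e$ cancel, so the fraction of completions in which all labels of $\partial W$ lie in $Z$ is at most
\[
2^{-k}\prod_{e\in\partial W}(1-\alpha_e)^{-1}\ \le\ 2^{-k}4^{w}.
\]
The last inequality holds because at each $u\in W$ the numbers $\alpha_e$ are distinct members of $\{\frac12,\frac14,\frac18,\dots\}$, and $\prod_{j\ge1}(1-2^{-j})\ge\frac12\bigl(1-\sum_{j\ge2}2^{-j}\bigr)=\frac14$. Now sum over the $2^d-1$ hyperplanes $Z$.
\end{proof}

Put $p=1/32$ and $q=1-p$. Then $q^{-20}=(1+\frac1{31})^{20}<\exp(2/3)<2$.

\begin{lemma}\label{perc}
For every vertex $u$, the sum of $p^wq^k$ over all connected sets $W\ni u$ is at most $p$.
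\end{lemma}

\begin{proof}
Keep each edge of $H$ independently with probability $p$. The component of $u$ has vertex set $W$ with probability at least $p^{w-1}q^k$, since it suffices to keep a fixed spanning tree of $W$ and no edge of $\partial W$. For different $W$ these events are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\WW$ be the family of connected sets $W$ with $2\le w\le n/2$, and let $W\in\WW$. Each vertex of $W$ has at least $d-w+1$ neighbours outside $W$, so $d-w+1\le k/w\le k/2$. By hypothesis, $8w\le 2k/5$. The fraction in Lemma~\ref{cut} is therefore at most
\begin{equation}\label{small}
2^{d+2w-k}\ \le\ \tfrac12\,2^{3w-k/2}\ \le\ \tfrac12\,2^{-5w-k/10}\ \le\ \tfrac12\,p^wq^{2k}.
\end{equation}

For $F\subseteq E$, let $L(F)$ be the set of proper labellings in which $\partial W$ spans for every $W\in\WW$ with $\partial W\subseteq F$. We prove by induction on $|F|$ that
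\begin{equation}\label{ind}
|L(F)|\ \ge\ q\,|L(F-e)|\qquad\text{for every }e\in F.
\end{equation}
In each labelling of $L(F-e)\setminus L(F)$, some cut $\partial W$ with $W\in\WW$ and $e\in\partial W\subseteq F$ fails to span. Fix $W$. The labellings in question all lie in $L(F\setminus\partial W)$, and whether a proper labelling lies in that set depends only on its labels outside $\partial W$. By Lemma~\ref{cut} and \eqref{small}, their number is at most
\[
\tfrac12\,p^wq^{2k}\,|L(F\setminus\partial W)|\ \le\ \tfrac12\,p^wq^{k}\,|L(F-e)|.
\]
Here we applied the induction hypothesis $k-1$ times, to pass from $F\setminus\partial W$ to $F-e$. Each such $W$ contains one of the two ends of $e$. Summing over $W$ with Lemma~\ref{perc} thus gives $|L(F-e)\setminus L(F)|\le p\,|L(F-e)|$, which proves \eqref{ind}.

The set $L(\emptyset)$ consists of all proper labellings, so it is nonempty. By \eqref{ind} there is a labelling $x\in L(E)$. For $z\in\FF_2^d$, let $G_z$ be the spanning subgraph with edge set $\{e: z\cdot x(e)=1\}$.

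Suppose that $G_z$ is disconnected for some $z\ne0$, and let $W$ be the vertex set of a smallest component. All labels on $\partial W$ are orthogonal to $z$, so $\partial W$ does not span. This is impossible, because $W$ is either a single vertex or a member of $\WW$. Hence $G_y\triangle G_z=G_{y+z}$ is connected whenever $y\ne z$. The graphs $G_z$ form a linear connectivity code of size $2^d$, which matches the upper bound.
\end{proof}

\section{Complements}

\paragraph{Irregular graphs.}
The proof needs no bound on the maximum degree.

\begin{theorem}
If $H$ has minimum degree $d$ and $|\partial W|\ge20|W|$ for every connected $W$ with $|W|\le n/2$, then $m(H)=2^d$, and this is attained by a linear code.
\end{theorem}

\begin{proof}
At each vertex $u$ fix a set $E_u$ of $d$ incident edges. Call a labelling proper if the labels on every $E_u$ form a basis. When $e=uv$ is labelled, the set $A$ forbidden by $u$ is now the span of the labels already on $E_u$ if $e\in E_u$, and is empty otherwise. The same goes for $B$ and $v$. Proper labellings exist as before.

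Inequality \eqref{sub} also holds when one of the sets is empty. The numbers $\alpha_e,\beta_e$ still do not depend on the earlier choices, and the nonzero $\alpha_e$ at each vertex are still distinct members of $\{\frac12,\frac14,\dots\}$. So Lemma~\ref{cut} holds with the same proof. The rest of Section~2 uses only that all degrees are at least $d$ and that the edges at each vertex span. A vertex of degree $d$ gives the upper bound.
\end{proof}

\paragraph{Spectral gap.}
If $H$ is $d$-regular with second largest adjacency eigenvalue $\lambda$, then $|\partial W|\ge(d-\lambda)|W|/2$ whenever $|W|\le n/2$ \cite{AM}. So $d-\lambda\ge40$ implies $m(H)=2^d$. In particular, this holds for every connected Ramanujan graph of degree $d\ge55$, since then $d-\lambda\ge d-2\sqrt{d-1}>40$. Alon's proof, whose constants were not optimized, requires $d\ge1000$. He asks whether the conclusion holds for Ramanujan graphs of every degree $d\ge4$. The degrees $4\le d\le54$ are not settled here.

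\paragraph{Constant expansion is the right order.}
The number $20$ cannot be replaced by a constant smaller than $1$, even for large $d$. Let $d\ge3$, and let $t\in\{d-2,d-1\}$ be even. Take two copies of $K_{d+1}$ and delete a matching of $t/2$ edges from each. Restore $d$-regularity by adding a matching of $t$ edges between the copies. Two members of a code cannot agree on these $t$ edges, so $m(H)\le2^t<2^d$.

On the other hand, a cut that splits one of the copies, with $s$ of its vertices in the smaller part, has at least $s(d-s)\ge d-1$ edges. Every cut therefore has at least $d-2$ edges. Since $n/2=d+1$, we get $|\partial W|\ge\frac{d-2}{d+1}|W|$ whenever $|W|\le n/2$.

\end{document}
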